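\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathop{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathtt{sd}}
\newcommand{\srow}{s_{\mathrm{row}}}
\newcommand{\scol}{s_{\mathrm{col}}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{The Approximability of Regularized Weighted Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Regularized weighted low rank approximation asks for matrices $U$ and $V$ of inner dimension $k$ that minimize $\|W\circ(UV-A)\|_F^2+\lambda\|U\|_F^2+\lambda\|V\|_F^2$. The known approximation schemes need the weight matrix $W$ to have small rank $r$, and they take time exponential in $r$, in $1/\eps$, and in a statistical dimension $s$. We show that for arbitrary weights, and $2\le s\le k/3$, the best approximation ratio attainable in polynomial time is $1+\Theta(s/k)$. Our algorithm rounds a semidefinite relaxation, and its parameter $s$ is the statistical dimension of the near-optimal solutions of that relaxation. The matching NP-hardness holds already for binary weights. We also prove that every local minimum of statistical dimension $s\le k/10$ is within a factor $1+10s/k$ of optimal, with no assumption on the weights or the data. Finally, for fixed $r$ and $k$ we decide the problem exactly in polynomial time, where only an approximation scheme was known.
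\end{abstract}

\section{Introduction}

An instance of regularized weighted low rank approximation consists of a data matrix $A\in\R^{n\times d}$, a weight matrix $W\in\R^{n\times d}$, a rank $k$, and a number $\lambda>0$. The task is to choose $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ minimizing
\begin{equation}\label{eq:F}
F(U,V)=\|W\circ(UV-A)\|_F^2+\lambda\|U\|_F^2+\lambda\|V\|_F^2 ,
\end{equation}
where $\circ$ is the entrywise product. We take $n\ge d$ and write $\OPT_k$ for the minimum. We write $\OPT_\infty$ for the minimum when the inner dimension is unrestricted, so $\OPT_\infty\le\OPT_k$. With binary weights, \eqref{eq:F} is a standard objective of collaborative filtering \cite{SRJ04,KBV09}. In practice it is minimized by alternating least squares or gradient descent.

Without the regularizer the problem is NP-hard even for $k=1$ \cite{GG11}, and several relaxed versions remain hard \cite{Pee96,HMRW14,CH25}. Razenshteyn, Song and Woodruff \cite{RSW16} therefore assumed that $W$ has rank $r$, and obtained a $(1+\eps)$-approximation in time $n^{O(k^2r/\eps)}$. Ban, Woodruff and Zhang \cite{BWZ19} proposed that with regularization the cost of the problem should depend on a statistical dimension $s\le k$, which can be far smaller than $k$. They achieved time $n^{O(r^2(s+\log(1/\eps))^2/\eps^2)}$. They also replaced the base $n$ by smaller quantities, such as a condition number, at the same kind of exponent. All of these algorithms call a solver for polynomial systems, and all are exponential in $r$. The experiments of \cite{BWZ19}, in contrast, use alternating minimization on random weights, whose rank is large.

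The available polynomial time algorithms give other kinds of guarantees. Bhaskara, Ruwanpathirana and Wijewardena \cite{BRW21} obtain additive error with a larger rank. Woodruff and Yasuda \cite{WY24} obtain relative error for rank-$r$ weights, but their output need not have low rank. For local search on \eqref{eq:F}, it is known that rank-deficient local minima are global \cite{BM03,HV20}. Further results hold under restricted isometry or restricted strong convexity \cite{LZT17,KKR25,MZ26}. These conditions do not hold for general weights; they fail as soon as $W$ has a zero entry.

This leaves the question that motivated \cite{BWZ19}. Does a small statistical dimension by itself make the problem tractable, and does it account for the success of local search?

\subsection{Our Contributions}

We show that the answer depends on the ratio $s/k$, and that the rank of $W$ can be dropped. Let $D_i$ and $D'_j$ be the diagonal matrices formed from row $i$ and column $j$ of $W$.

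\begin{definition}
For a matrix $M$ with singular values $\sigma_l$, let $\sd_\lambda(M)=\sum_l\sigma_l^2/(\sigma_l^2+\lambda)$. For factors $U,V$ of any inner dimension, let
\[
\srow(V)=\max_i\sd_\lambda(VD_i),\qquad \scol(U)=\max_j\sd_\lambda(D'_jU),\qquad s(U,V)=\max\{\srow(V),\scol(U)\}.
\]
Let $s^*=s(U^*,V^*)$, where $(U^*,V^*)$ is an optimal solution of inner dimension $k$. For $\tau>0$, let $s_\tau$ be the supremum of $\srow(V)$ over all pairs of any inner dimension with $F(U,V)\le(1+\tau)\OPT_\infty$.
\end{definition}

The number $s^*$ is the parameter of \cite{BWZ19}. The number $s_\tau$ is its one-sided analogue for the problem without a rank constraint. The tolerance $\tau$ accounts for the precision of a convex solver and may be exponentially small.

{\bf Polynomial Time for Arbitrary Weights:} We give a randomized algorithm that runs in time polynomial in the input length and $\log(1/\tau)$. Whenever $k>2s_\tau+2$, it returns a rank-$k$ solution of expected cost at most
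\[
(1+\tau)\,\frac{k}{k-2s_\tau-2}\,\OPT_\infty
\]
(Theorem~\ref{thm:main}). Thus rank $O((s_\tau+1)/\eps)$ suffices for a $(1+\eps)$-approximation. No parameter appears in the exponent, and the ratio involves no condition number. The key step is a rank reduction that works for every $W$ (Theorem~\ref{thm:reduce}). It removes the factor $r$ from the rank reduction in \cite[Theorem 4]{BWZ19}.

{\bf Matching Hardness:} There is an absolute constant $c>0$ such that, for all $k\ge15$ and $2\le t\le k/3$, it is NP-hard to approximate $\OPT_k$ within $1+ct/k$ on instances with $s_\tau\le t$ (Theorem~\ref{thm:hard}). On this same class our algorithm, run with $\tau\le1/(6k)$, has ratio at most $1+16t/k$. So the approximation threshold is $1+\Theta(t/k)$. The hard instances have binary weights with at most $t$ ones per row. Every such matrix has $s_\tau\le t$, so we also determine the threshold for regularized matrix completion with $t$ observations per row.

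{\bf Local Search:} Every local minimum of $F$ with $s(U,V)\le k/10$ costs at most $(1+10s(U,V)/k)\OPT_\infty$. A similar bound holds at approximate second-order stationary points (Theorem~\ref{thm:local}). The hypothesis concerns the point that local search reaches, and it can be checked there. It holds at every point if $W$ has at most $k/10$ nonzeros in each row and column. To our knowledge, this is the first constant-factor guarantee for local minima of \eqref{eq:F} that needs neither rank deficiency nor a conditioning assumption.

{\bf Where the Statistical Dimension Is Measured:} The parameters $s_\tau$ and $s^*$ are different, and $s_\tau$ can be much larger. With $s^*$ we prove three things for arbitrary weights.
\begin{itemize}
\item The \emph{value} $\OPT_k$ can be approximated within $1+O(s^*/k)$ in polynomial time (Corollary~\ref{cor:value}). In the regime $s^*\ll k$, the problem is therefore nearly convex.
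\item A \emph{solution} of ratio $1+O(\kappa(s^*+1)/k)$ can be found in polynomial time, where $\kappa$ comes from either of the two condition numbers used in \cite{BWZ19} (Theorem~\ref{thm:cond}).
\item Some extra parameter is needed to find a solution. With $s^*\le3$ alone, a constant-factor algorithm would find independent sets of linear size in $3$-colorable graphs (Proposition~\ref{prop:search}).
\end{itemize}
We leave open whether, for $k\gg s^*$, a small rank $r$ can take the place of $\kappa$ in a polynomial time algorithm.

{\bf Low Rank Weights:} When $k$ is small compared with $s/\eps$, our lower bound forces some restriction on $W$. For $W$ of rank $r$ we decide exactly whether a given cost is attainable, in time $n^{O(r^2k^2)}$ times a polynomial in the input length (Theorem~\ref{thm:exact}). This takes $1/\eps$ out of the exponent of \cite{RSW16}, and it includes the case $\lambda=0$. Combined with our rank reduction, it also gives a deterministic version of the main bound of \cite{BWZ19}.

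\section{Preliminaries}

We write $u_i$ for row $i$ of $U$ and $v_j$ for column $j$ of $V$, both as column vectors. The Euclidean and spectral norms are $\|\cdot\|$, the nuclear norm is $\|\cdot\|_*$, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For fixed $V$, minimizing $F$ over $U$ amounts to $n$ separate ridge regressions. We call the minimizer the \emph{best response} to $V$. We will use the bound $\sd_\lambda(M)\le\min\{\operatorname{rank}M,\|M\|_F^2/\lambda\}$.

Inputs are rational, and $L$ denotes their total bit length. We assume $W\circ A\ne0$, since otherwise the zero solution is optimal. Then
\begin{equation}\label{eq:lower}
\OPT_\infty\ge2^{-O(L)} .
\end{equation}
Indeed, if $\|W\circ UV\|_F\le\frac12\|W\circ A\|_F$, the first term of $F$ is at least $\frac14\|W\circ A\|_F^2$. Otherwise $\|U\|_F^2+\|V\|_F^2\ge2\|UV\|_F\ge\|W\circ A\|_F/\max|W_{ij}|$.

We describe our algorithms using exact Gaussians and matrix factorizations. On the bounded sets that arise, the costs are Lipschitz with constant $2^{\poly(L)}$. By \eqref{eq:lower}, polynomially many bits of precision suffice.

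\subsection{Previous Techniques}

Write the Gram matrix of the vectors $u_1,\dots,u_n,v_1,\dots,v_d$ as $\Gamma$, and its upper right $n\times d$ block as $\Gamma_{12}$. Every positive semidefinite $\Gamma$ arises in this way, so
\begin{equation}\label{eq:sdp}
\OPT_\infty=\min_{\Gamma\succeq0}\ \|W\circ(\Gamma_{12}-A)\|_F^2+\lambda\tr\Gamma .
\end{equation}
This convex program may be restricted to $\tr\Gamma\le\|W\circ A\|_F^2/\lambda$. By \eqref{eq:lower}, the ellipsoid method \cite{GLS88} finds a feasible point within a factor $1+\tau$ of optimal in time $\poly(L,\log(1/\tau))$. We also use the fact \cite{SRJ04} that the least cost of a factorization $X=UV$ is
\[
\Phi(X)=\|W\circ(X-A)\|_F^2+2\lambda\|X\|_* .
\]
It is attained by splitting the singular value decomposition evenly between the two factors.

Gaussian projection is a classical way to lower the rank of a semidefinite solution; see \cite{SYZ08}. Sketching ridge regression down to its statistical dimension is due to Avron, Clarkson and Woodruff \cite{ACW17}, and we borrow the split of the spectrum at $\lambda$ from \cite{BWZ19}. These two papers sketch the equations of each regression. We sketch the unknowns, and then fit the large singular directions exactly.

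Our analysis of local minima averages a second-order condition over $k$ directions, as Mei et al.\ \cite{MMMO17} do for Max-Cut. The new step is to damp each direction separately in every row and column. This replaces a smoothness constant by the statistical dimension.

We use the following two results as black boxes.

\begin{theorem}[{\cite{GP05}, extending \cite{Bar93}}]\label{thm:GP}
Let $Q_1,\dots,Q_m$ be polynomials of degree at most $2$ in $N$ variables, and let $P$ be a polynomial of degree at most $D$ in $m$ variables, where $D,N\ge2$. Suppose that all coefficients are integers of at most $H$ bits. In time $(DN)^{O(m)}\poly(H)$ one can decide whether $P(Q_1(x),\dots,Q_m(x))=0$ has a real solution, and if so output one as a vector of algebraic numbers.
\end{theorem}

\begin{theorem}[\cite{Gur04}]\label{thm:split}
For some $\gamma_0>0$, it is NP-hard to distinguish $3$-uniform hypergraphs that are $2$-colorable from those in which every $2$-coloring leaves at least a $\gamma_0$ fraction of the hyperedges monochromatic.
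\end{theorem}

\section{Solutions of Small Statistical Dimension}

This section proves two structural theorems, both for arbitrary $W$. A solution of statistical dimension $s$ can be compressed to rank $O((s+1)/\eps)$. In the other direction, a local minimum whose rank exceeds $s/\eps$ gains little from any further rank.

\subsection{Rank Reduction}

\begin{theorem}\label{thm:reduce}
Let $U\in\R^{n\times K}$ and $V\in\R^{K\times d}$, and suppose that $\srow(V)\le s$ and $k>2s+2$. Let $S\in\R^{k\times K}$ have independent $N(0,1/k)$ entries, and let $\tilde U$ be the best response to $SV$. Then
\[
\Ex F(\tilde U,SV)\le\frac{k}{k-2s-2}\,F(U,V).
\]
\end{theorem}

The natural candidate $\tilde u_i=Su_i$ has an error proportional to $\|VD_i\|_F^2/k$, which $s$ does not control. We correct it so that only singular values below $\sqrt\lambda$ contribute to the error.

\begin{proof}
Fix a row $i$, and write $u=u_i$, $Z=VD_i$ and $b=A_{i,:}D_i$. The row contributes $\|u^TZ-b\|^2+\lambda\|u\|^2$ to $F$. Let $h$ be the number of singular values of $Z$ with $\sigma^2\ge\lambda$, and let $\omega$ be the sum of $\sigma^2/\lambda$ over the others. Since $\min\{1,x\}\le2x/(1+x)$ for $x\ge0$, we have $h+\omega\le2s$.

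Let the columns of $E\in\R^{K\times\ell}$ be an orthonormal basis for the span of $u$ and the top $h$ left singular vectors of $Z$. Then
\[
\ell\le h+1,\qquad EE^Tu=u,\qquad \|(I-EE^T)Z\|_F^2\le\lambda\omega .
\]
The Gaussian matrices $S_1=SE$ and $S_2=S(I-EE^T)$ are independent, and $S=S_1E^T+S_2$. Define
\[
\tilde u=S_1(S_1^TS_1)^{-1}E^Tu ,
\]
with $\tilde u=0$ if $\ell=0$. Then $\tilde u^TS=u^T+\tilde u^TS_2$. Since $k>\ell+1$, the mean of the inverse Wishart distribution gives $\Ex(S_1^TS_1)^{-1}=\frac{k}{k-\ell-1}I$. Hence
\[
\Ex\|\tilde u\|^2\le\frac{k}{k-h-2}\|u\|^2 .
\]
Conditioned on $S_1$, the vector $\tilde u^TS_2Z$ has mean zero and expected squared norm at most $\|\tilde u\|^2\lambda\omega/k$. Therefore
\[
\Ex\left[\|\tilde u^TSZ-b\|^2+\lambda\|\tilde u\|^2\right]\le\|u^TZ-b\|^2+\frac{k+\omega}{k-h-2}\,\lambda\|u\|^2 .
\]
Moreover $\frac{k+\omega}{k-h-2}\le\frac{k}{k-h-2-\omega}\le\frac{k}{k-2s-2}$. The best response in row $i$ costs no more than $\tilde u$. Summing over the rows and adding $\Ex\lambda\|SV\|_F^2=\lambda\|V\|_F^2$ proves the theorem.
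\end{proof}

\subsection{Stationary Points}

\begin{definition}
For $0\le\theta<1$, the pair $(U,V)$ is \emph{$\theta$-stationary} if $\langle\nabla F(U,V),(U,V)\rangle\le2\theta F(U,V)$ and $\nabla^2F(U,V)\succeq-2\theta\lambda I$.
\end{definition}

Every local minimum is $0$-stationary. So is, almost surely, the limit of randomly initialized gradient descent with small steps, when that limit exists \cite{LSJR16}.

\begin{theorem}\label{thm:local}
Let $(U,V)$ be $\theta$-stationary with inner dimension $k$, and suppose that $s=s(U,V)<k/6$. Then
\[
F(U,V)\le\frac{1+\theta}{1-\theta}\cdot\frac{k-2s}{k-6s}\cdot\OPT_\infty .
\]
In particular, a local minimum with $s\le k/10$ costs at most $(1+10s/k)\OPT_\infty$.
\end{theorem}

\begin{proof}
Let $R=W\circ(A-UV)$ and $G=W\circ R$, and put $\alpha=\frac{k-6s}{(1+\theta)(k-2s)}\in(0,1]$. We show that $\alpha R$ is a feasible dual solution, and then that its value is large.

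\begin{claim}\label{cl:dual}
$\alpha\|G\|\le\lambda$.
\end{claim}

\begin{proof}
Let $\gamma=\|G\|$, and choose unit vectors $x,y$ with $Gy=\gamma x$ and $G^Tx=\gamma y$. The second-order term of $F$ in a direction $(\dot U,\dot V)$ is
\[
\|W\circ(\dot UV+U\dot V)\|_F^2-2\langle G,\dot U\dot V\rangle+\lambda\|\dot U\|_F^2+\lambda\|\dot V\|_F^2 .
\]
By stationarity it is at least $-\theta\lambda(\|\dot U\|_F^2+\|\dot V\|_F^2)$. Put $M_i=VD_i^2V^T$ and $N_j=U^T(D'_j)^2U$. Using $\|a+b\|^2\le2\|a\|^2+2\|b\|^2$, we get
\begin{equation}\label{eq:second}
2\langle G,\dot U\dot V\rangle\le(1+\theta)\Big[\sum_i\dot u_i^T(2M_i+\lambda I)\dot u_i+\sum_j\dot v_j^T(2N_j+\lambda I)\dot v_j\Big].
\end{equation}
Let $P_i=2M_i(2M_i+\lambda I)^{-1}$ and $Q_j=2N_j(2N_j+\lambda I)^{-1}$. These symmetric matrices lie between $0$ and $I$ and have trace at most $2s$. Hence
\[
\bar s:=\frac12\Big(\sum_ix_i^2\tr P_i+\sum_jy_j^2\tr Q_j\Big)\le2s .
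\]
For each standard basis vector $e_l$ of $\R^k$, apply \eqref{eq:second} with
\[
\dot u_i=x_i(I-P_i)e_l,\qquad \dot v_j=y_j(I-Q_j)e_l ,
\]
and sum over $l$. Since $(2M_i+\lambda I)(I-P_i)=\lambda I$, and likewise for $N_j$, the right sides add up to $2(1+\theta)\lambda(k-\bar s)$. The left sides add up to twice
\[
\sum_{i,j}G_{ij}x_iy_j\tr\big((I-P_i)(I-Q_j)\big)=\gamma(k-2\bar s)+\sum_{i,j}G_{ij}x_iy_j\langle P_i,Q_j\rangle ,
\]
where we used $Gy=\gamma x$ and $G^Tx=\gamma y$. The last sum is $\sum_{a,b}(x^{ab})^TGy^{ab}$, for the vectors $x^{ab}_i=x_i(P_i)_{ab}$ and $y^{ab}_j=y_j(Q_j)_{ab}$. Its absolute value is thus at most
\[
\frac\gamma2\Big(\sum_ix_i^2\|P_i\|_F^2+\sum_jy_j^2\|Q_j\|_F^2\Big)\le\gamma\bar s .
\]
We conclude that $\gamma(k-3\bar s)\le(1+\theta)\lambda(k-\bar s)$. The claim follows because $(k-z)/(k-3z)$ is increasing for $0\le z\le2s$.
\end{proof}

Now take any $(U',V')$, of any inner dimension, and let $R'=W\circ(A-U'V')$. We have
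\[
\|R'\|_F^2\ge2\alpha\langle R,R'\rangle-\alpha^2\|R\|_F^2,\qquad \langle R,R'\rangle=\langle R,W\circ A\rangle-\langle G,U'V'\rangle .
\]
By Claim~\ref{cl:dual}, $2\alpha\langle G,U'V'\rangle\le\lambda(\|U'\|_F^2+\|V'\|_F^2)$. Consequently
\[
F(U',V')\ge2\alpha\langle R,W\circ A\rangle-\alpha^2\|R\|_F^2=(2\alpha-\alpha^2)\|R\|_F^2+2\alpha\langle G,UV\rangle .
\]
We also have $\langle\nabla F,(U,V)\rangle=2\lambda(\|U\|_F^2+\|V\|_F^2)-4\langle G,UV\rangle$. Stationarity therefore gives
\[
2\langle G,UV\rangle\ge\lambda(\|U\|_F^2+\|V\|_F^2)-\theta F(U,V).
\]
As $2\alpha-\alpha^2\ge\alpha$, we obtain $F(U',V')\ge\alpha(1-\theta)F(U,V)$, which is the stated bound. For the last assertion, $\frac{k-2s}{k-6s}=1+\frac{4s}{k-6s}\le1+\frac{10s}{k}$.
\end{proof}

A global minimum is a local minimum, so we obtain the following.

\begin{corollary}\label{cor:value}
If $k\ge10s^*$, then $\OPT_\infty\le\OPT_k\le(1+10s^*/k)\OPT_\infty$. Hence solving \eqref{eq:sdp} approximates $\OPT_k$ within this factor, for every $W$.
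\end{corollary}

\section{Algorithms}

\subsection{Rounding the Relaxation}

\begin{algorithm}[ht]
\caption{Rank-$k$ approximation for arbitrary weights}\label{alg:main}
\begin{enumerate}
\item Find a feasible $\Gamma$ for \eqref{eq:sdp} of cost at most $(1+\tau)\OPT_\infty$.
\item Factor $\Gamma$ into a pair $(U,V)$ of inner dimension $K=n+d$.
\item Draw $S\in\R^{k\times K}$ with independent $N(0,1/k)$ entries, and set $\tilde V=SV$.
\item Return $\tilde V$ and its best response $\tilde U$, whose rows are $\tilde u_i=(\tilde VD_i^2\tilde V^T+\lambda I)^{-1}\tilde VD_i^2A_{i,:}^T$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $A$, $W$, $\lambda>0$ and $\tau\in(0,1)$, Algorithm~\ref{alg:main} runs in time $\poly(L,k,\log(1/\tau))$. If $k>2s_\tau+2$, then
\[
\Ex F(\tilde U,\tilde V)\le(1+\tau)\,\frac{k}{k-2s_\tau-2}\,\OPT_\infty .
\]
\end{theorem}

\begin{proof}
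The pair found in Step 2 has $F(U,V)\le(1+\tau)\OPT_\infty$, so $\srow(V)\le s_\tau$. Apply Theorem~\ref{thm:reduce}. The running time is that of the convex solver plus polynomial time linear algebra.
\end{proof}

The excess $F(\tilde U,\tilde V)-\OPT_\infty$ is nonnegative. By Markov's inequality, the best of $O(\log(1/\delta))$ repetitions has at most twice the expected excess with probability $1-\delta$. The algorithm does not need to know $s_\tau$, and it can also be run on the transposed instance.

\subsection{Guarantees in Terms of the Rank-$k$ Optimum}

Let $\sigma=\max_i\|V^*D_i\|$, and let $l_W$ and $u_W$ be the smallest and largest of the numbers $|W_{ij}|$. Theorems 8 and 9 of \cite{BWZ19} have running times in which $\sigma^2/\lambda$ or $u_W/l_W$ is raised to a power polynomial in $r$, $s^*$ and $1/\eps$. In the next theorem these quantities affect only the rank that is needed.

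\begin{theorem}\label{thm:cond}
Let $\kappa=\min\{1+\sigma^2/\lambda,\ (u_W/l_W)^2\}$, where the second term is infinite if $l_W=0$. If $k\ge10\kappa(s^*+1)$, a randomized polynomial time algorithm finds a solution of inner dimension $k$ and expected cost at most $(1+10\kappa(s^*+1)/k)\OPT_k$.
\end{theorem}

\begin{proof}
The algorithm returns the best of the candidates described below.

Suppose first that $\kappa=1+\sigma^2/\lambda$. For each $T\in\{1,\dots,k\}$, run Algorithm~\ref{alg:main} with $\tau=1/k$ after adding the constraints
\[
\|VD_i\|_F^2=\sum_jW_{ij}^2\,\Gamma_{n+j,n+j}\le\lambda T\qquad(1\le i\le n)
\]
to \eqref{eq:sdp}. They are linear in $\Gamma$, and they force $\srow(V)\le T$. Comparing singular values term by term gives $\|V^*D_i\|_F^2/\lambda\le\kappa\,\sd_\lambda(V^*D_i)\le\kappa s^*$. So $(U^*,V^*)$ is feasible for $T=\lfloor\kappa s^*\rfloor+1$. Put $z=\kappa(s^*+1)/k$, so that $1/k\le z\le1/10$ and $2T+2\le4zk$. By Theorem~\ref{thm:reduce}, the ratio for this $T$ is at most $(1+z)/(1-4z)\le1+10z$.

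Suppose next that $\kappa=(u_W/l_W)^2$. Let $X$ minimize $\Phi$, and let $G=W\circ W\circ(A-X)$. Optimality says that $G/\lambda$ is a subgradient of the nuclear norm at $X$. Hence $\|G\|\le\lambda$, and
\begin{equation}\label{eq:growth}
\Phi(X')-\Phi(X)\ge\|W\circ(X'-X)\|_F^2\ge l_W^2\|X'-X\|_F^2\qquad\text{for all }X' .
\end{equation}
The candidate is the truncation $X-E$ of $X$ to its top $k$ singular values. Since $U^*V^*$ has rank at most $k$, we have $\|E\|_F\le\|X-U^*V^*\|_F$. Thus
\[
\Phi(X-E)-\Phi(X)=2\langle G,E\rangle-2\lambda\|E\|_*+\|W\circ E\|_F^2\le u_W^2\|E\|_F^2\le\kappa(\OPT_k-\OPT_\infty).
\]
By Corollary~\ref{cor:value}, the ratio is at most $1+10\kappa s^*/k$. Finally, \eqref{eq:growth} lets us compute $X$ to Frobenius error $\eta$ in time $\poly(L,\log(1/\eta))$. Repeating the calculation with this approximation adds $2^{\poly(L)}\eta$ to the cost. For small enough $\eta$ this is absorbed by the remaining slack $10\kappa/k$.
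\end{proof}

\subsection{An Exact Algorithm for Low Rank Weights}

The algorithms of \cite{RSW16,BWZ19} sketch in order to reduce the number of variables, which places $1/\eps$ in the exponent. We keep all the variables, and observe that $F$ depends on them through few quadratic forms. Theorem~\ref{thm:GP} was applied in a similar way to fair principal component analysis in \cite{TSS19}. Let $\rho=\operatorname{rank}(W\circ W)$, which is at most $r^2$ when $W$ has rank $r$.

\begin{theorem}\label{thm:exact}
Let $\lambda\ge0$, and let a rational threshold $\vartheta$ be part of the input. In deterministic time $n^{O(\rho k^2)}\poly(L)$ one can decide whether some pair of inner dimension $k$ has $F(U,V)\le\vartheta$, and find one if so. For $\lambda>0$, a $(1+\eps)$-approximate solution can be found deterministically
\begin{enumerate}
\item in time $n^{O(\rho k^2)}\poly(L,\log(1/\eps))$, and
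\item in time $n^{O(\rho(s+1)^2/\eps^2)}\poly(L)$, given any $s\ge s^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $k\le d$. By Gaussian elimination, write $W\circ W=\sum_{l=1}^\rho a_lb_l^T$. Since $\langle u_i,v_j\rangle^2=\langle u_iu_i^T,v_jv_j^T\rangle$,
\[
\|W\circ UV\|_F^2=\sum_{l=1}^\rho\big\langle U^T\operatorname{diag}(a_l)U,\ V\operatorname{diag}(b_l)V^T\big\rangle .
\]
The remaining terms of $F$ have degree at most $2$ in $(U,V)$. With a slack variable $z$, the expression $F(U,V)+z^2-\vartheta$ is therefore a quadratic polynomial in $2\rho k^2+1$ polynomials of degree at most $2$. There are $(n+d)k+1$ variables. Clear denominators and apply Theorem~\ref{thm:GP}.

For the first approximation bound, use binary search on $\vartheta\in[0,\|W\circ A\|_F^2]$. By \eqref{eq:lower}, $O(L+\log(1/\eps))$ steps suffice. The algebraic solution is then rounded to rationals.

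For the second, let $k'=\min\{k,\lceil(2s+2)(1+1/\eps)\rceil\}$. If $k'<k$, Theorem~\ref{thm:reduce} applied to $(U^*,V^*)$ gives $\OPT_{k'}\le(1+\eps)\OPT_k$. Solve the problem for $k'$ by the first bound, and rescale $\eps$.
\end{proof}

\section{Hardness of Approximation}

\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ with the following property. For all integers $k\ge15$ and $2\le t\le k/3$, it is NP-hard to distinguish between
\[
\OPT_k=3d\qquad\text{and}\qquad\OPT_k>(1+ct/k)\cdot3d .
\]
This holds for $\lambda=1$ and binary $W$ with at most $t$ ones in each row, so that $\srow(V)\le t$ for every $V$. In the first case, every optimal solution also has $s(U,V)\le t$. In both cases $\OPT_\infty=3d$.
\end{theorem}

The last sentence shows that the dependence on $s/k$ in Theorem~\ref{thm:reduce} is optimal up to a constant, with no complexity assumption.

The proof starts from a hard problem about vectors in $\R^3$, takes about $k/3$ copies of it, and asks different copies to be orthogonal. Kann et al.\ \cite{KKLP97} use copies in this way for Max $k$-Cut. Gaps of order $1/k$ are also known for the rank-constrained Grothendieck problem \cite{BOV10}. Here we need a gap that grows linearly with $t$, and we obtain it by testing one vector against $t-1$ others at once.

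\subsection{A Gap Problem in Three Dimensions}

Call a pair of vectors $(z,z')$ \emph{$\delta$-good} if $|\|z\|^2-1|$, $|\|z'\|^2-1|$ and $|\langle z,z'\rangle|$ are all at most $\delta$. The following lemma is a gap version of a result of Peeters \cite{Pee96}, and it uses his prism gadget.

\begin{lemma}\label{lem:base}
There is $\delta\in(0,1)$ for which the following problem is NP-hard. The input is a finite set $\Omega$ and a symmetric distribution $\nu$ on ordered pairs of distinct elements of $\Omega$. Its marginals are uniform, and its probabilities are ratios of polynomially bounded integers. The two cases to be distinguished are:
\begin{itemize}
\item[] \textup{YES:} some map $\chi:\Omega\to\{1,2,3\}$ has $\chi(x)\ne\chi(y)$ for all $(x,y)$ in the support of $\nu$.
\item[] \textup{NO:} for every $z:\Omega\to\R^3$, the pair $(z_x,z_y)$ fails to be $\delta$-good with probability at least $\delta$ under $\nu$.
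\end{itemize}
\end{lemma}

\begin{proof}
Given a hypergraph as in Theorem~\ref{thm:split}, build a graph as follows. Start with a triangle $f_1f_2f_3$. For each vertex $x$ of the hypergraph, add a triangle $x_1x_2x_3$ and the three edges $x_lf_l$. For each hyperedge $e=\{x,y,w\}$, add a triangle $e_xe_ye_w$ and the edges $e_xx_1$, $e_yy_1$, $e_ww_1$. The \emph{gadget} of $e$ consists of the $27$ edges introduced for the first triangle, for $x,y,w$, and for $e$.

Suppose that the hypergraph is $2$-colorable. Give $f_l$ color $l$, and color $(x_1,x_2,x_3)$ by $(2,3,1)$ or $(3,1,2)$ according to the color of $x$. In each hyperedge we may name the vertices so that $x_1$ has color $2$ and $y_1$ has color $3$. Coloring $(e_x,e_y,e_w)$ by $(3,2,1)$ completes a proper $3$-coloring.

Conversely, given vectors $z$, color $x$ according to whether $|\langle z_{x_1},z_{f_2}\rangle|>1/2$. Suppose that all edges of the gadget of $e$ are $0$-good. The matrix $(\langle z_{x_l},z_{f_{l'}}\rangle)_{l,l'}$ is then orthogonal with zero diagonal. If its first row had two nonzero entries, orthogonality would make both other rows multiples of $(1,0,0)$, which is impossible. So $z_{x_1}\in\{\pm z_{f_2},\pm z_{f_3}\}$, and likewise for $y$ and $w$. If $e$ were monochromatic, the orthonormal basis $z_{e_x},z_{e_y},z_{e_w}$ would be orthogonal to a unit vector. Hence $e$ is not monochromatic.

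The gadget has constant size. By compactness, the same conclusion holds when its edges are only $\delta_1$-good, for some absolute $\delta_1>0$. In the second case of Theorem~\ref{thm:split}, a random edge of a random gadget therefore fails to be $\delta_1$-good with probability at least $\gamma_0/27$.

To make the marginals uniform, form the multigraph union of the gadgets, and replace each vertex by as many clones as its degree. Let $\Omega$ be the set of clones. To sample from $\nu$, choose a random oriented edge and a random clone of each endpoint. Given vectors for the clones, picking one random clone per vertex preserves the expected fraction of bad edges. So $\delta=\min\{\delta_1,\gamma_0/27\}$ works.
\end{proof}

\subsection{The Matching Lower Bound}

For positive semidefinite $M$, let $g(M)=M(I+M)^{-1}$ and $\phi(M)=\tr g(M)$. The map $g(M)=I-(I+M)^{-1}$ is monotone in the semidefinite order. For $E\succeq0$ we also have
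\begin{equation}\label{eq:lip}
\phi(M+E)\le\phi(M)+\tr E ,
\end{equation}
because the derivative of $\phi(M+zE)$ in $z$ is $\tr((I+M+zE)^{-2}E)\le\tr E$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $m=\lfloor k/3\rfloor$ and $p=(t-1)/(m-1)$. Then $k/m\le3.4$ and $t/k\le p\le1$. Take an instance $(\Omega,\nu)$ of Lemma~\ref{lem:base}.

\medskip\noindent\emph{The instance.}
The columns are indexed by $[m]\times\Omega$, and we call $\{a\}\times\Omega$ \emph{copy} $a$. A random \emph{test} is a pair $(j,J)$, consisting of a column $j$ and a set of columns $J$. Choose $a\in[m]$ uniformly, and then do one of the following with probability $1/2$ each.
\begin{itemize}
\item \emph{Cross test.} Let $j$ be a uniform column of copy $a$. Choose $t-1$ distinct other copies uniformly, and let $J$ contain one independent uniform column from each.
\item \emph{Edge test.} Draw $(x,y)$ from $\nu$, and let $j=(a,x)$ and $J=\{(a,y)\}$.
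\end{itemize}
In both cases $j$ is a uniform column. For a test of probability $\mu$, write $d\mu=n_1/n_2$ with polynomially bounded integers, and create $n_1n_2$ identical rows. Each has weight $1$ on $\{j\}\cup J$ and weight $0$ elsewhere. Its data entry is $2/n_2$ in column $j$ and $0$ elsewhere. The squares of these entries sum to $4d\mu$. For fixed $k$ the instance has polynomial size.

Fix $V$ and a test, and let
\[
Z=\sum_{j'\in J}v_{j'}v_{j'}^T,\qquad q=v_j^T(I+Z)^{-1}v_j .
\]
A row of this test with data entry $\alpha$ has best response $\alpha(I+Z+v_jv_j^T)^{-1}v_j$. By the Sherman--Morrison formula, its cost is $\alpha^2/(1+q)$. Since $j$ is uniform and $\|v_j\|^2-q=v_j^Tg(Z)v_j$, we obtain
\begin{equation}\label{eq:defect}
\min_UF(U,V)=d\,\Ex\Big[\frac4{1+q}+\|v_j\|^2\Big]=d\,(3+\Ex\xi),\qquad \xi:=\frac{(q-1)^2}{1+q}+v_j^Tg(Z)v_j\ge0 .
\end{equation}
We call $\xi$ the \emph{defect} of the test. It vanishes exactly when $\|v_j\|=1$ and $Zv_j=0$. Taking all the $v_j$ orthonormal shows that $\OPT_\infty=3d$.

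\medskip\noindent\emph{The YES case.}
Assign to column $(a,x)$ the standard basis vector of $\R^k$ with index $3(a-1)+\chi(x)$. All defects vanish, so $\OPT_k=3d$. In any optimal solution all defects vanish, and a row with data entry $\alpha$ has $u_i=\alpha v_j/2$. For each column $j'$ this gives $\|D'_{j'}U\|_F^2=d\Pr[j'\in\{j\}\cup J]\le t$. Hence $\scol(U)\le t$.

\medskip\noindent\emph{The NO case.}
Define the absolute constants
\[
\beta=\delta^2/100,\qquad\eta=\beta\delta/200,\qquad\zeta=\eta^2/60 .
\]
Suppose for contradiction that some $V\in\R^{k\times d}$ has $\Ex\xi\le\zeta p$. Then
\begin{equation}\label{eq:types}
\Ex[\xi\mid\text{cross}]\le2\zeta p,\qquad\Ex[\xi\mid\text{edge}]\le2\zeta .
\end{equation}
Call a column $j$ \emph{short} if $\|v_j\|^2\le2$. For each copy $a$, with $j$ uniform in that copy, define
\[
C_a=\Ex_j\big[\mathbf 1_{j\text{ short}}\,v_jv_j^T\big],\qquad H_a=\sum_{b\ne a}C_b,\qquad\Delta_a=\tr\big(C_a\,g(H_a)\big).
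\]
The first claim says that different copies are nearly orthogonal. The second deduces that a typical copy has little more than three dimensions to itself.

\begin{claim}\label{cl:orth}
$\Ex_a\Delta_a\le6\zeta$.
\end{claim}

\begin{proof}
Condition on a cross test with a given $a$. Let $Y\preceq Z$ be the part of $Z$ contributed by short columns, and let $\bar Y=\Ex Y=pH_a$. Two given copies other than $a$ are both chosen with probability $p_2=\frac{(t-1)(t-2)}{(m-1)(m-2)}\le p^2$. Separating the diagonal terms of $Y^2$ from the others gives
\[
\Ex Y^2\preceq2pH_a+p_2\Big(H_a^2-\sum_{b\ne a}C_b^2\Big)\preceq2\bar Y+\bar Y^2 .
\]
For any symmetric $T$, expanding $((I+Y)^{-1}-T)(Y+Y^2)((I+Y)^{-1}-T)\succeq0$ gives
\[
g(Y)\succeq YT+TY-T(Y+Y^2)T .
\]
Take expectations with the fixed matrix $T=(3I+\bar Y)^{-1}$. Then
\[
\Ex g(Z)\succeq\Ex g(Y)\succeq2\bar YT-T(3\bar Y+\bar Y^2)T=pH_a(3I+pH_a)^{-1}\succeq\frac p3\,g(H_a).
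\]
Given $a$, the column $j$ is independent of $Z$. So the conditional expectation of $\xi\ge v_j^Tg(Z)v_j$ is at least $p\Delta_a/3$. Average over $a$ and use \eqref{eq:types}.
\end{proof}

\begin{claim}\label{cl:dim}
$\Ex_a\phi(C_a/\eta)\le3.5$.
\end{claim}

\begin{proof}
Let $C=\sum_aC_a$ and $B_a=C_a^{1/2}(H_a+\eta I)^{-1}C_a^{1/2}$. By the Woodbury identity, $g(B_a)=C_a^{1/2}(C+\eta I)^{-1}C_a^{1/2}$. Hence
\[
\sum_a\phi(B_a)=\tr\big(C(C+\eta I)^{-1}\big)\le k .
\]
For $x\ge0$ we have $0\le\frac1\eta-\frac1{x+\eta}\le\frac1{\eta^2}\cdot\frac{x}{1+x}$. So $C_a/\eta-B_a$ is positive semidefinite, with trace at most $\Delta_a/\eta^2$. By \eqref{eq:lip} and Claim~\ref{cl:orth},
\[
\Ex_a\phi(C_a/\eta)\le k/m+6\zeta/\eta^2\le3.5 .\qedhere
\]
\end{proof}

By Markov's inequality, at least a $1/36$ fraction of the copies have $\phi(C_a/\eta)\le3.6$. By \eqref{eq:types}, one of these copies also has $\Ex[\xi\mid\text{edge},a]\le72\zeta$. Fix it, and write $v_x$ for $v_{(a,x)}$.

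Each eigenvalue of $C_a$ that is at least $10\eta$ contributes at least $10/11$ to $\phi(C_a/\eta)$. As $40/11>3.6$, there are at most three such eigenvalues. Each other eigenvalue is at most $11\eta$ times its contribution, so the others sum to at most $40\eta$. Thus there is a three-dimensional subspace such that the projections $z_x$ of the vectors $v_x$ onto it satisfy
\[
\Ex_x\big[\mathbf 1_{(a,x)\text{ short}}\,\|v_x-z_x\|^2\big]\le40\eta .
\]

Draw $(x,y)$ from $\nu$, which is symmetric with uniform marginals. Except with probability at most $144\zeta/\beta+80\eta/\beta<\delta$, both of the following hold:
\begin{enumerate}
\item the edge tests for $(x,y)$ and for $(y,x)$ have defect at most $\beta$;
\item each of the two columns, if it is short, is within squared distance $\beta$ of its projection.
\end{enumerate}
A defect of at most $\beta$ implies $q\le2$, hence $|q-1|\le\sqrt{3\beta}$, and it also implies $0\le\|v_j\|^2-q\le\beta$. So both squared norms are within $2\sqrt\beta$ of $1$, and both columns are short. Furthermore $\langle v_x,v_y\rangle^2/(1+\|v_y\|^2)\le\beta$, which gives $|\langle v_x,v_y\rangle|\le2\sqrt\beta$. Projecting changes the two squared norms and the inner product by at most $\beta$ each. Since $2\sqrt\beta+\beta<\delta$, the pair $(z_x,z_y)$ is $\delta$-good.

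This contradicts the NO case of Lemma~\ref{lem:base}. By \eqref{eq:defect}, we conclude that $\OPT_k>d(3+\zeta p)\ge3d\,(1+\zeta t/(3k))$. The theorem holds with $c=\zeta/3$.
\end{proof}

\subsection{Finding a Solution Requires More Than a Small $s^*$}

Our last result explains why Theorem~\ref{thm:main} uses $s_\tau$ and why Theorem~\ref{thm:cond} uses $\kappa$. It adapts the usual reduction from coloring to matrix completion \cite{Pee96,HMRW14}.

\begin{proposition}\label{prop:search}
Fix $k\ge3$ and $C\ge1$. Suppose that a polynomial time algorithm finds a solution of inner dimension $k$ and cost at most $C\cdot\OPT_k$ on every instance that has an optimal solution with $s(U^*,V^*)\le3$. Then one can find, in polynomial time, an independent set of size $\Omega_{k,C}(n)$ in any $3$-colorable graph on $n$ vertices.
\end{proposition}

\begin{proof}
Let $A=I$, let $W$ be the adjacency matrix plus $I$, and let $\lambda=1/(200Cn)$. For every $i$,
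\[
(\langle u_i,v_i\rangle-1)^2+\lambda\|u_i\|^2+\lambda\|v_i\|^2\ge2\lambda-\lambda^2 .
\]
A proper coloring $\chi$ attains equality, with no error on the edges, through $u_i=v_i=\sqrt{1-\lambda}\,e_{\chi(i)}$. This solution is therefore optimal, and it has $s(U,V)\le3$.

The algorithm returns a solution of cost at most $2C\lambda n=1/100$. So every entry of weight $1$ is fitted to within $1/10$, and at least half of the vertices have $\|u_i\|^2+\|v_i\|^2\le4C$. Partition the ball of radius $2\sqrt C$ in $\R^k$ into $O_{k,C}(1)$ cells of diameter at most $1/(4\sqrt C)$. If two of these vertices $i,j$ have $u_i$ and $u_j$ in the same cell, then
\[
\langle u_i,v_j\rangle\ge\langle u_j,v_j\rangle-\tfrac12\ge0.4 ,
\]
so $i$ and $j$ are not adjacent. The most populated cell gives the independent set.
\end{proof}

A recent preprint \cite{Ope26} proves that for every fixed $0<\delta<1/3$ it is NP-hard to distinguish $3$-colorable graphs from graphs with no independent set of size $\delta n$. Given that result, the algorithm in Proposition~\ref{prop:search} exists only if $\mathrm P=\mathrm{NP}$. None of our other results depends on \cite{Ope26}.

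\end{document}
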